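\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cl}[3]{\big[\mathcal{#1}_{#2}^{(#3)}\big]}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\title{A Short Proof of the Extended $T$-System of Type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the extended $T$-system of type $G_2$ found by Li and Mukhin, including the irreducibility of all summands. The only $q$-characters we need to know are the two fundamental ones. They determine the pole of the $R$-matrix between a fundamental module and an arbitrary irreducible module, and all the three-term relations then follow by a single induction.
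\end{abstract}

\section{Introduction}

The $T$-system is a family of three-term relations among the classes of Kirillov--Reshetikhin modules over a quantum affine algebra, see \cite{KNS94,Nak03,Her06}. Mukhin and Young \cite{MY12} enlarged it, in types $A$ and $B$, to a system containing all minimal affinizations. Li and Mukhin \cite{LM13} did the same in type $G_2$. Apart from two factorizations, their relations read
\[
[\mathcal L][\mathcal R]=[\mathcal T][\mathcal B]+[\mathcal S].
\]
The top module $\mathcal T$ runs over five families. Deleting the last variable, the first variable, or both from its highest monomial gives $\mathcal L$, $\mathcal R$, $\mathcal B$. The module $\mathcal S$ is a tensor product of at most four irreducible modules, called sources.

The proof in \cite{LM13} has four stages. The five families are shown to be special, the dominant monomials of $\mathcal L\otimes\mathcal R$ and $\mathcal T\otimes\mathcal B$ are listed, each product of sources is shown to be special, and unwanted composition factors of $\mathcal T\otimes\mathcal B$ are excluded. Every stage is a case analysis with the Frenkel--Mukhin algorithm.

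In this paper we prove the same relations and the same irreducibility statements, see Theorems~\ref{main} and~\ref{irr}, without any of these stages. We use three observations.
\begin{enumerate}\itemsep=0pt
\item The pole order of the $R$-matrix between a fundamental module and $L(m)$ is the maximum of $7$ or $15$ explicit linear forms in the exponents of $m$.
\item Our modules are segments of a few infinite words. For each word this maximum vanishes outside at most six indices. This shows at once that $\mathcal T\otimes\mathcal B$ and $\mathcal S$ are irreducible, and that $[\mathcal L][\mathcal R]-[\mathcal T][\mathcal B]$ is zero or an irreducible class.
\item This difference is a $2\times2$ determinant. A column operation computes its leading monomial from that of a shorter segment.
\end{enumerate}
All cases are covered by three small tables. We neither use nor reprove the fact that the five families are special.

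Let us describe what we take from earlier work. Proving $T$-systems through poles of $R$-matrices is an idea of Kashiwara, Kim, Oh and Park \cite{KKOP24}. The closest work is that of Naoi \cite{Nao23}, who reproved the extended $T$-systems of types $A$ and $B$ in this way. His general criterion requires a simple pole at both ends of every segment. This fails for minimal affinizations of type $G_2$, see the example after Lemma~\ref{pole}. Our Proposition~\ref{two} is a variant which uses one end only. Lemmas~\ref{socle} and~\ref{length} come from \cite{KKKO15} and \cite{KKOP20}, and Lemmas~\ref{product} and~\ref{leading} are close to results of Hernandez \cite{Her19,Her10}. We include their short proofs, which work for any $q$ that is not a root of unity. The diagonal entries of $R$-matrices were read off from $q$-characters in \cite{FR98,FM01}. A formula for pole orders of the kind given in Lemma~\ref{pole} was obtained for reachable modules by Cao, Fujita and Murakami \cite{CFM26}, using monoidal categorification. We prove the case we need directly, and use no cluster algebras.

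Section~\ref{background} lists the standard facts we rely on, and Section~\ref{results} states the theorems. Section~\ref{poles} contains general lemmas on $R$-matrices. Theorem~\ref{irr} is proved in Section~\ref{proofirr} and Theorem~\ref{main} in Section~\ref{proofmain}.

\section{Background}\label{background}

\subsection{Quantum affine algebra}

Let $q\in\mathbb C^\times$ be not a root of unity. Put $q_1=q$, $q_2=q^3$ and $(b_{ij})=\left(\begin{smallmatrix}2&-3\\-3&6\end{smallmatrix}\right)$. Let $U$ be the quantum affine algebra of type $G_2$, with trivial central charge. It is generated by the elements $x^\pm_{i,r}$ and the coefficients of the commuting series
\[
\phi_i^\pm(u)=k_i^{\pm1}\exp\Big(\pm\sum_{r>0}H_{i,\pm r}u^{\pm r}\Big),\qquad i=1,2.
\]
It is graded by the root lattice, $U=\bigoplus U_\eta$. We write $\eta>0$ if $\eta$ is a nonzero sum of simple roots. The standard coproduct, with $\Delta(x^+_{i,0})=x^+_{i,0}\otimes1+k_i\otimes x^+_{i,0}$, satisfies
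\begin{align}
\Delta(\phi_i^\pm(u))&\equiv\phi_i^\pm(u)\otimes\phi_i^\pm(u)&&\bmod\ \textstyle\sum_{\eta>0}U_{-\eta}\otimes U_\eta,\label{cop0}\\
\Delta(x^+_{i,r})&\equiv x^+_{i,r}\otimes1&&\bmod\ \textstyle\sum_{\eta>0}U\otimes U_\eta,\label{cop+}\\
\Delta(x^-_{i,r})&\equiv 1\otimes x^-_{i,r}&&\bmod\ \textstyle\sum_{\eta>0}U_{-\eta}\otimes U,\label{cop-}
\end{align}
see \cite{Dam98,Cha02,FJMM17}.

\subsection{Finite-dimensional representations and $q$-characters}

All modules are finite-dimensional of type $1$. We refer to \cite{FR98,FM01} for the facts in this subsection. The $l$-weights, that is, the joint eigenvalues of the $\phi_i^\pm(u)$, are Laurent monomials in variables $Y_{j,c}$, $c\in\mathbb C^\times$. Set
\[
A_{1,c}=Y_{1,cq}Y_{1,cq^{-1}}Y_{2,c}^{-1},\qquad
A_{2,c}=Y_{2,cq^3}Y_{2,cq^{-3}}\big(Y_{1,cq^2}Y_{1,c}Y_{1,cq^{-2}}\big)^{-1}.
\]
For $r>0$, the element $H_{i,\pm r}$ takes the value $\delta_{ij}c^{\pm r}(q_j^r-q_j^{-r})/r$ on $Y_{j,c}$, and hence the value $c^{\pm r}(q^{rb_{ij}}-q^{-rb_{ij}})/r$ on $A_{j,c}$.

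The $q$-character $\chi_q$ is an injective homomorphism on the Grothendieck ring $\Rep(U)$. The irreducible modules are the $L(m)$, where $m$ is dominant, that is, has nonnegative exponents. We write $\chi_q(m)=\chi_q(L(m))$. The monomials of $\chi_q(m)$ are obtained from $m$ by multiplying by factors $A_{j,c}^{-1}$.

A tensor product $M$ of irreducible modules has a one-dimensional space of highest weight, spanned by its \emph{top vector} $u_M$. We call $M$ \emph{cyclic} if $u_M$ generates $M$, and \emph{cocyclic} if $u_M$ lies in every nonzero submodule. The module $L(mm')$ is a quotient of the submodule of $L(m)\otimes L(m')$ generated by the top vector.

Let $M(z)$ be the twist of $M$ which replaces each $Y_{j,c}$ by $Y_{j,cz}$. Twisting commutes with tensor products. The two duals of an irreducible module $M$ are $M(q^{\pm12})$. An irreducible module $M$ is \emph{real} if $M\otimes M$ is irreducible. The fundamental modules $L(Y_{j,c})$ are real.

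\subsection{$R$-matrices}

Let $M$, $N$ be tensor products of irreducible modules. The universal $R$-matrix followed by the flip gives an intertwiner
\[
R_{M,N}(z)\colon\ M(z)\otimes N\to N\otimes M(z).
\]
We rescale it so that $u_M\otimes u_N\mapsto u_N\otimes u_M$. It is then rational in $z$, and
\begin{gather}
R_{M\otimes M',N}=(R_{M,N}\otimes1)(1\otimes R_{M',N}),\qquad
R_{M,N\otimes N'}=(1\otimes R_{M,N'})(R_{M,N}\otimes1),\label{hex}\\
R_{N,M}(z^{-1})R_{M,N}(z)=1,\label{unit}
\end{gather}
see \cite{Kas02,Her19}. Since it comes from the universal $R$-matrix, it sends $X\otimes X'$ to $X'\otimes X$ for all submodules $X\subset M$, $X'\subset N$, and it induces the $R$-matrices of subquotients.

Let $\oo(M,N)\ge0$ be the order of the pole of $R_{M,N}(z)$ at $z=1$. The value of $(z-1)^{\oo(M,N)}R_{M,N}(z)$ at $z=1$ is a nonzero homomorphism $r_{M,N}\colon M\otimes N\to N\otimes M$. By \eqref{hex},
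\begin{equation}\label{sub}
\oo(L(mm'),N)\le\oo(L(m),N)+\oo(L(m'),N).
\end{equation}
If $M$ is real, then $r_{M,M}$ is a nonzero scalar. It does not kill the top vector, so there is no pole and $R_{M,M}(1)=1$.

The universal $R$-matrix factors as $\mathbf R^+\mathbf R^0\mathbf R^-\mathbf R^\infty$, see \cite{Dam98} or \cite[Section~2]{FJMM17}. Here $\mathbf R^\pm\equiv1$ modulo $\sum_{\eta>0}U_{\pm\eta}\otimes U_{\mp\eta}$, the factor $\mathbf R^\infty$ acts by a nonzero constant on each product of weight spaces, and
\[
\mathbf R^0=\exp\Big(-\sum_{r>0}\sum_{i,j}r\,z^r\,\tilde b_{ij}(r)\,H_{i,r}\otimes H_{j,-r}\Big),\qquad
\big(\tilde b_{ij}(r)\big)=\big(q^{rb_{ij}}-q^{-rb_{ij}}\big)^{-1}.
\]
Let $M=L(m')$ and $N=L(m)$. Let $\pi\colon N\otimes M\to u_N\otimes M\cong M$ be the projection along the other weight spaces of $N$, and consider the block
\[
D(z)\colon M\to M,\qquad D(z)v=\pi R_{M,N}(z)(v\otimes u_N).
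\]
The factors $\mathbf R^\pm$ do not contribute to it. So $D(z)$ preserves the $l$-weight spaces and is triangular in any basis in which the $H_{i,r}$ are triangular. We substitute the eigenvalues of the $H_{i,\pm r}$ into $\mathbf R^0$. Up to a nonzero constant, the diagonal entry at the $l$-weight $m'\prod_kA_{i_k,c_k}^{-1}$ is
\begin{equation}\label{diag}
\prod_k\prod_c\frac{1-q_{i_k}^{-1}zc_k/c}{1-q_{i_k}zc_k/c},
\end{equation}
where the inner product runs over the factors $Y_{i_k,c}$ of $m$, with multiplicity; compare \cite[Section~2]{FM01}.

\section{Main results}\label{results}

\subsection{Definition of the modules}

Fix $a\in\mathbb C^\times$ and a sign $\epsilon=\pm1$, and write $i_s=Y_{i,aq^{\epsilon s}}$. For $s\in\mathbb Z$ and $k,\ell\ge0$, put
\begin{gather*}
B_{k,\ell}^{(s)}=\prod_{i=0}^{k-1}2_{s+6i}\prod_{i=0}^{\ell-1}1_{s+6k+2i+1},\qquad
C_{k,\ell}^{(s)}=\prod_{i=0}^{k-1}2_{s+6i}\prod_{i=0}^{\ell-1}2_{s+6k+6i+4},\\
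D_{k,\ell}^{(s)}=1_{s+6k+1}\prod_{i=0}^{k-1}2_{s+6i}\prod_{i=0}^{\ell-1}2_{s+6k+6i+8},\qquad
F_{k,\ell}^{(s)}=\prod_{i=0}^{k-1}1_{s+2i}\prod_{i=0}^{\ell-1}1_{s+2k+2i+6},\\
E_{k,\ell}^{(s)}=\prod_{i=0}^{k-1}1_{s+2i}\prod_{i=0}^{\fl{(\ell-1)/2}}2_{s+2k+6i+3}\prod_{i=0}^{\fl{(\ell-2)/2}}2_{s+2k+6i+5}.
\end{gather*}
The corresponding irreducible modules are denoted by $\mathcal B_{k,\ell}^{(s)},\dots,\mathcal F_{k,\ell}^{(s)}$.

\subsection{Extended $T$-system}

\begin{Theorem}\label{main}
Let $s\in\mathbb Z$ and $k,\ell\ge1$, with $k\ge2$ in \eqref{e}. Then in $\Rep(U)$ we have
\begin{align}
\cl{B}{k,\ell-1}{s}\cl{B}{k-1,\ell}{s+6}&=\cl{B}{k,\ell}{s}\cl{B}{k-1,\ell-1}{s+6}+\cl{E}{3k-1,\lceil(2\ell-2)/3\rceil}{s+1}\cl{B}{\fl{(\ell-1)/3},0}{s+6k+6},\label{b}\\
\cl{E}{0,\ell}{s}&=\cl{B}{\fl{(\ell+1)/2},0}{s+3}\cl{B}{\fl{\ell/2},0}{s+5},\label{e0}\\
\cl{E}{1,\ell}{s}&=\cl{D}{0,\fl{\ell/2}}{s-1}\cl{B}{\fl{(\ell+1)/2},0}{s+5},\label{e1}\\
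\cl{E}{k,\ell-1}{s}\cl{E}{k-1,\ell}{s+2}&=\cl{E}{k,\ell}{s}\cl{E}{k-1,\ell-1}{s+2}+\Sigma_E,\label{e}\\
\cl{C}{k,\ell-1}{s}\cl{C}{k-1,\ell}{s+6}&=\cl{C}{k,\ell}{s}\cl{C}{k-1,\ell-1}{s+6}+\cl{F}{3k-2,3\ell-2}{s+1},\label{c}\\
\cl{D}{0,\ell-1}{s}\cl{B}{\ell,0}{s+8}&=\cl{D}{0,\ell}{s}\cl{B}{\ell-1,0}{s+8}+\cl{B}{0,3\ell-1}{s+4},\label{d0}\\
\cl{D}{k,\ell-1}{s}\cl{D}{k-1,\ell}{s+6}&=\cl{D}{k,\ell}{s}\cl{D}{k-1,\ell-1}{s+6}+\cl{F}{3k-1,3\ell-1}{s+1},\label{d}\\
\cl{F}{k,\ell-1}{s}\cl{F}{k-1,\ell}{s+2}&=\cl{F}{k,\ell}{s}\cl{F}{k-1,\ell-1}{s+2}+\Sigma_F\,\cl{B}{\fl{(\ell-1)/3},0}{s+2k+11}.\label{f}
\end{align}
Here $\Sigma_E$ is given by
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
&\ell=2p-1&\ell=2p\\\hline
k=3r+2&\cl{D}{r,p-1}{s+1}\cl{B}{r+p,0}{s+3}\cl{B}{r,3p-2}{s+5}&\cl{B}{r+p+1,0}{s+1}\cl{C}{r,p}{s+3}\cl{B}{r,3p-1}{s+5}\\
k=3r+3&\cl{B}{r+1,3p-2}{s+1}\cl{D}{r,p-1}{s+3}\cl{B}{r+p,0}{s+5}&\cl{B}{r+1,3p-1}{s+1}\cl{B}{r+p+1,0}{s+3}\cl{C}{r,p}{s+5}\\
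k=3r+4&\cl{B}{r+p+1,0}{s+1}\cl{B}{r+1,3p-2}{s+3}\cl{D}{r,p-1}{s+5}&\cl{C}{r+1,p}{s+1}\cl{B}{r+1,3p-1}{s+3}\cl{B}{r+p+1,0}{s+5}
\end{array}
\]
and
\[
\Sigma_F=\begin{cases}
\cl{B}{r,0}{s+1}\cl{D}{r,\fl{\ell/3}}{s+3}\cl{C}{r,\fl{(\ell+1)/3}}{s+5},&k=3r+1,\\[1mm]
\cl{C}{r+1,\fl{(\ell+1)/3}}{s+1}\cl{B}{r,0}{s+3}\cl{D}{r,\fl{\ell/3}}{s+5},&k=3r+2,\\[1mm]
\cl{D}{r+1,\fl{\ell/3}}{s+1}\cl{C}{r+1,\fl{(\ell+1)/3}}{s+3}\cl{B}{r,0}{s+5},&k=3r+3.
\end{cases}
\]
\end{Theorem}

\begin{Theorem}\label{irr}
Every summand on the right of \eqref{b}--\eqref{f} is the class of an irreducible module.
\end{Theorem}

\subsection{The second part of the extended $T$-system}

For $\epsilon=1$ these are Theorems 3.4 and 3.5 of \cite{LM13}. For $\epsilon=-1$ they give the second part of the system, Theorem 7.4 there. The two cases are equivalent. Indeed, twisting by the Cartan involution and shifting the spectral parameter gives a ring automorphism of $\Rep(U)$ which sends $[L(m)]$ to $[L(\tilde m)]$, where $\tilde m$ is obtained by the substitution $Y_{i,aq^s}\mapsto Y_{i,aq^{-s}}$, see \cite[Section~4]{Her07}. \emph{From now on $\epsilon=-1$.}

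\section{Poles of $R$-matrices}\label{poles}

\subsection{Fundamental modules}

In each relation, the indices of the variables $1_s$ have one parity and those of the variables $2_s$ have the other. Changing $a$ translates all indices, so we only need the variables
\[
y_s=1_s\quad(s\text{ even}),\qquad y_s=2_s\quad(s\text{ odd}).
\]
Put $V_s=L(y_s)$ and
\[
\begin{array}{lll}
s^-=s-2,& A_s=y_sy_{s-2}\,y_{s-1}^{-1}&(s\text{ even}),\\[1mm]
s^-=s-6,& A_s=y_sy_{s-6}\,(y_{s-1}y_{s-3}y_{s-5})^{-1}&(s\text{ odd}).
\end{array}
\]
Thus $A_s=A_{i,\,aq^{-s}q_i}$ when $y_s=i_s$. For $m=\prod y_s^{m_s}$ define
\[
d_s(m)=m_{s^-}-m_s.
\]
The entry \eqref{diag} at the $l$-weight $m'\prod A_s^{-v_s}$ has at $z=1$ a pole of order
\begin{equation}\label{order}
\sum_s v_s\,d_s(m),
\end{equation}
where a negative order means a zero.

For $t\in\mathbb Z$ define a poset $P_t$ by
\[
\begin{array}{ll}
0\prec1\prec6\prec4\prec5\prec10&(t\text{ even}),\\[1mm]
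0\prec5\prec3,\quad 3\prec1\prec2\prec7,\quad 3\prec4\prec9\prec7,\quad 7\prec5'\prec6&(t\text{ odd}).
\end{array}
\]
In subscripts, $5'$ is read as $5$. An \emph{ideal} is a downward closed subset, possibly empty. The $7$ and $15$ monomials of the fundamental $q$-characters, as given by the algorithm of \cite{FM01}, are
\begin{equation}\label{fund}
\chi_q(V_t)=\sum_{J}n_J,\qquad n_J=y_t\prod_{j\in J}A_{t-j}^{-1},
\end{equation}
where $J$ runs over the ideals of $P_t$. They are pairwise distinct. We call $\sum_{j\in J}d_{t-j}(m)$ the \emph{score} of $J$ for $m$.

\subsection{The order of the pole}

\begin{Lemma}[\cite{KKKO15}]\label{socle}
Let $M$ be real and let $N$ be a tensor product of irreducible modules.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $N$ is irreducible, then so is $\im r_{M,N}$.
\item[$(2)$] If $N$ is cocyclic and $\oo(M,N)=0$, then $N\otimes M$ is cocyclic.
\end{enumerate}
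\end{Lemma}

\begin{proof}
Let $X\subset N\otimes M$ be a nonzero submodule. The map $R_{M,N\otimes M}(z)$ sends $M\otimes X$ to $X\otimes M$. By \eqref{hex} and $R_{M,M}(1)=1$, so does $r_{M,N}\otimes1$. Let $K\subset N$ be the image of the contraction $X\otimes M^*\to N$. It is a nonzero submodule. Applying linear forms to the last tensor factor, we get $r_{M,N}(M\otimes K)\subset X$.

In case (1) we have $K=N$, so $\im r_{M,N}$ lies in every nonzero submodule. In case (2) we have $u_N\in K$, so $u_N\otimes u_M\in X$.
\end{proof}

\begin{Lemma}\label{pole}
For any dominant $m$, the order $\oo(V_t,L(m))$ is the largest score for $m$ of an ideal of $P_t$. If there is a smallest ideal $J$ with this score, then $\im r_{V_t,L(m)}\cong L(mn_J)$.
\end{Lemma}

\begin{proof}
Write $V=V_t$, $N=L(m)$, $r=r_{V,N}$ and $o=\oo(V,N)$. Let $v_J\in V$ be a nonzero vector of $l$-weight $n_J$. By \eqref{cop0}, the vector $v_J\otimes u_N$ has $l$-weight $mn_J$. By \eqref{order}, the block $D(z)$ multiplies $v_J$ by a function whose pole order is the score of $J$. So all scores are at most $o$, and
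\begin{equation}\label{crit}
\pi r(v_J\otimes u_N)\ne0\iff J\text{ has score }o.
\end{equation}
The module $\im r$ is irreducible by Lemma~\ref{socle}. Let $\xi$ be its top vector.

First, $\pi(\xi)\ne0$. To see this, decompose $\xi\in N\otimes V$ according to the weight of the second factor, and take a nonzero component for which this weight is minimal. By \eqref{cop+} it is killed by all $x^+_{i,n}\otimes1$. As $N$ is irreducible, it lies in $u_N\otimes V$.

Second, $\xi$ is proportional to some $r(v_{J_0}\otimes u_N)$. By \eqref{cop-}, we have $v\otimes x^-_{i,n}v'\equiv x^-_{i,n}(v\otimes v')$ modulo tensors whose first factor has lower weight than $v$. Since $N=\mathbb Cu_N+\sum x^-_{i,n}N$, induction on the weight of $v$ gives
\[
V\otimes N=V\otimes u_N+\sum x^-_{i,n}(V\otimes N).
\]
Apply $r$ and take the component of the $l$-weight of $\xi$. The second summand contributes nothing, and the claim follows.

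By \eqref{crit}, the ideal $J_0$ has score $o$, which proves the first statement. Also by \eqref{crit}, $mn_J$ is an $l$-weight of $\im r$ for every $J$ of score $o$. Since $mn_{J_0}$ is the highest $l$-weight, no such $J$ is strictly contained in $J_0$. This proves the second statement.
\end{proof}

For example, $\oo(V_{11},L(y_0y_2y_4))=2$, because both $5$ and $5'$ contribute. The module $L(y_0y_2y_4y_{11})$ is a minimal affinization, so the criterion of \cite{Nao23} does not apply to it.

We say that $t$, or the variable $y_t$, is \emph{regular for} $m$ if $\oo(V_t,L(m))=0$, that is, if no ideal of $P_t$ has positive score for $m$. This is the case if all variables of $m$ have indices $\ge t$. By \eqref{sub}, we have $\oo(L(m'),L(m))=0$ if all variables of $m'$ are regular for $m$.

\subsection{Tensor products}

\begin{Lemma}\label{product}
Let $m_1,\dots,m_k$ be dominant monomials.
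\begin{enumerate}\itemsep=0pt
\item[$(1)$] If the variables of $m_j$ are regular for $m_i$ whenever $i<j$, then $L(m_1)\otimes\dots\otimes L(m_k)$ is cocyclic, and the product in the reverse order is cyclic.
\item[$(2)$] If the variables of $m_j$ are regular for $m_i$ whenever $i\ne j$, then this product is irreducible. In particular, $L(m)$ is real if the variables of $m$ are regular for $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction on $k$, we may assume that $N=L(m_1)\otimes\dots\otimes L(m_{k-1})$ is cocyclic. Write $m_k=y_{t_1}\cdots y_{t_p}$ with $t_1\ge\dots\ge t_p$, and put $W=V_{t_1}\otimes\dots\otimes V_{t_p}$. Adding one factor at a time and using \eqref{hex} and Lemma~\ref{socle}(2), we see that $W$ and $N\otimes W$ are cocyclic. The top vector of $W$ therefore generates a copy of $L(m_k)$. So $N\otimes L(m_k)\subset N\otimes W$ is cocyclic.

The dual of the reverse product is a twist of $N\otimes L(m_k)$, so it is cocyclic. Let $\lambda$ be its highest weight. A proper submodule of the reverse product is annihilated by the top vector of the dual. Hence it has no vector of weight $-\lambda$, and by Weyl group symmetry none of weight $\lambda$. This proves (1). In (2) the product is both cyclic and cocyclic, hence irreducible.
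\end{proof}

\begin{Lemma}[\cite{KKOP20}]\label{length}
Let $M=L(m)$ and $N=L(m')$ be real, with $\oo(N,M)=0$. If $\oo(M,N)=0$, then $M\otimes N\cong L(mm')$. If $\oo(M,N)=1$, then $[M][N]=[L(mm')]+[\im r_{M,N}]$, and $\im r_{M,N}$ is irreducible.
\end{Lemma}

\begin{proof}
The images of $r_{M,N}$ and $r_{N,M}$ are irreducible by Lemma~\ref{socle}. The second contains the top vector, so it is $L(mm')$. If $\oo(M,N)=0$, then $r_{N,M}$ is invertible by \eqref{unit}.

Let $\oo(M,N)=1$. The maps $Q(z)=(z-1)R_{M,N}(z)$ and $Q'(z)=R_{N,M}(z^{-1})$ are regular at $1$, and $QQ'=Q'Q=z-1$. So $Q(1)Q'(1)=0$. Conversely, if $Q(1)v=0$, then $Q(z)v=(z-1)v(z)$ with $v(z)$ regular at $1$, and $v=Q'(1)v(1)$. Thus $\ker r_{M,N}=\im r_{N,M}$.
\end{proof}

We order Laurent monomials by comparing exponents at the largest index where they differ. This total order is compatible with multiplication. Since $A_s^{-1}<1$, the leading monomial of $\chi_q(m)$ is $m$. We write $m=m_{\le t}m_{>t}$ for the splitting of $m$ according to the indices of its variables.

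\begin{Lemma}[cf.\ \cite{Her10}]\label{leading}
For any dominant $m$ and any $t$, the difference $\chi_q(m)-m_{>t}\,\chi_q(m_{\le t})$ is a sum of monomials $n$ with $n_{>t}<m_{>t}$.
\end{Lemma}

\begin{proof}
Put $M=L(m_{\le t})$ and $N=L(m_{>t})$. Both are subquotients of products of fundamental modules. So by \eqref{fund}, the monomials of $\chi_q(M)$ involve only factors $A_s^{-1}$ with $s\le t$, while each non-highest monomial of $\chi_q(N)$ involves some $A_s^{-1}$ with $s>t$.

The variables of $m_{\le t}$ are regular for $m_{>t}$. By Lemma~\ref{product}, $R_{M,N}(1)$ maps a cyclic module to a cocyclic one, so its image is $L(m)$. Since $d_s(m_{>t})=0$ for $s\le t$, formula \eqref{order} shows that $D(1)$ is invertible. So $R_{M,N}(1)$ is injective on $M\otimes u_N$. Therefore, coefficientwise,
\[
m_{>t}\,\chi_q(M)\ \le\ \chi_q(m)\ \le\ \chi_q(N)\,\chi_q(M).
\]
All terms $n$ of $(\chi_q(N)-m_{>t})\chi_q(M)$ satisfy $n_{>t}<m_{>t}$.
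\end{proof}

\section{Proof of Theorem~\ref{irr}}\label{proofirr}

\subsection{Words and their segments}

Consider the following infinite products, which we call \emph{words}:
\begin{align*}
\mathsf B&=(\cdots y_{-15}y_{-9}y_{-3})(y_4y_6y_8\cdots),&
\mathsf C&=(\cdots y_{-13}y_{-7}y_{-1})(y_9y_{15}y_{21}\cdots),\\
\mathsf D&=(\cdots y_{-15}y_{-9}y_{-3})\,y_4\,(y_{11}y_{17}y_{23}\cdots),&
\mathsf F&=(\cdots y_{-4}y_{-2}y_0)(y_8y_{10}y_{12}\cdots),\\
\mathsf E&=(\cdots y_{-4}y_{-2}y_0)(y_5y_{11}y_{17}\cdots)(y_7y_{13}y_{19}\cdots).
\end{align*}
For odd $c$, we also use the words $\mathsf K_c=\prod_{i\in\mathbb Z}y_{c+6i}$ and $\mathsf K_c^\pm=\prod_{i\ge0}y_{c\pm6i}$. Let $\mathsf C'$, $\mathsf D'$ be the words $\mathsf C$, $\mathsf D$ with all indices lowered by $4$.

The \emph{segment} $w[\alpha,\beta]$ is the product of the variables of $w$ with indices in $[\alpha,\beta]$, and similarly for open and half-open intervals. The following table lists the nonzero values of $d_s(w)$ and defines the \emph{exceptional} indices of each word. Its last column is used in the next proof.

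\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|l}
$w$&$d_s=1$&$d_s=-1$&exceptional&$t$: pairs $(j',j)$\\\hline
$\mathsf B$&$3$&$4$&$3$&$4$: $(0,1)$;\ \ $5$: $(1,2)$;\ \ $7$: $(3,4)$;\ \ $8$: $(4,5)$;\ \ $9$: $(5,6)$\\\hline
$\mathsf C$&$5$&$9$&$5,6,7$&$9$: $(0,4)$;\ \ $10$: $(1,5)$;\ \ $11$: $(2,6)$\\\hline
$\mathsf D$&$3,6$&$4,11$&$3,6,7$&$4$: $(0,1)$;\ \ $5$: $(1,2)$;\ \ $8$: $(4,5)$;\ \ $9$: $(5,3),(5',6)$;\\
&&&&$10$: $(6,4)$;\ \ $11$: $(0,5),(7,5')$;\ \ $12$: $(1,6)$;\\
&&&&$13$: $(2,7)$;\ \ $15$: $(4,9)$;\ \ $16$: $(5,10)$\\\hline
$\mathsf E$&$2$&$5,7$&$2,3$&$5$: $(0,3)$;\ \ $6$: $(1,4)$;\ \ $7$: $(0,5),(2,5')$;\ \ $8$: $(1,6)$;\\
&&&&$9$: $(2,7)$;\ \ $11$: $(4,9)$;\ \ $12$: $(5,10)$\\\hline
$\mathsf F$&$2$&$8$&$2,3,5,6,7$&$8$: $(0,6)$;\ \ $9$: $(1,7)$;\ \ $11$: $(3,9)$;\ \ $12$: $(4,10)$\\\hline
$\mathsf K^-_{-5}$&$1$&none&$1,2,3,5,6,7$&
\end{tabular}
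\end{center}

The words $\mathsf K_c$ and $\mathsf K_c^+$ have $d_s\le0$ everywhere and no exceptional indices. The exceptional indices of $\mathsf C'$ are $1,2,3$, and those of $\mathsf D'$ are $-1,2,3$. No word contains a variable whose index is exceptional for that word.

\begin{Lemma}\label{regular}
If $t\le\beta$ and $t$ is not exceptional for $w$, then $t$ is regular for $w[\alpha,\beta]$.
\end{Lemma}

\begin{proof}
Consider first the whole word. An element $j\in P_t$ contributes $d_{t-j}(w)$ to the score. The last column of the table lists all non-exceptional $t$ for which some $j$ contributes $+1$. It matches each such $j$ with its own element $j'\prec j$ contributing $-1$. So no ideal has positive score for $w$.

For the segment, only the values $d_s$ with $s\le t\le\beta$ matter. We have $d_s(w[\alpha,\beta])\le d_s(w)$ for $\alpha\le s\le\beta$, and $d_s(w[\alpha,\beta])=0$ for $s<\alpha$. So the scores can only decrease, unless $d_e(w)=-1$ for some $e<\alpha$. In that case the table shows that every $s$ with $d_s(w)=1$ satisfies $s^-\le e<\alpha$. Then $d_s(w[\alpha,\beta])\le0$ for all $s\le\beta$, and again no score is positive.
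\end{proof}

In each three-term relation, after a translation of indices, the highest monomials of $\mathcal T$, $\mathcal L$, $\mathcal R$, $\mathcal B$ are
\begin{equation}\label{four}
w[\alpha,\beta],\qquad w[\alpha,\beta),\qquad w(\alpha,\beta],\qquad w(\alpha,\beta),
\end{equation}
with $w$, $\alpha$, $\beta$ as in the next table. Here $s=\alpha$, except that $s=3$ in \eqref{d0}. Counting variables shows that the highest monomials of the sources are the segments over $(\alpha,\beta)$ of the words in the last column. The cases modulo $3$ in $\Sigma_E$ and $\Sigma_F$ only record which word contains $y_{\alpha+1}$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|l}
relation&$w$&$\alpha$&$\beta$&sources\\\hline
\eqref{b}&$\mathsf B$&$3-6k$&$2\ell+2$&$\mathsf E,\ \mathsf K_9^+$\\
\eqref{e}, $\ell=2p-1$&$\mathsf E$&$2-2k$&$6p-1$&$\mathsf B,\ \mathsf D',\ \mathsf K_1$\\
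\eqref{e}, $\ell=2p$&$\mathsf E$&$2-2k$&$6p+1$&$\mathsf B,\ \mathsf C',\ \mathsf K_5$\\
\eqref{c}&$\mathsf C$&$5-6k$&$6\ell+3$&$\mathsf F$\\
\eqref{d0}&$\mathsf D$&$4$&$6\ell+5$&$\mathsf F$\\
\eqref{d}&$\mathsf D$&$3-6k$&$6\ell+5$&$\mathsf F$\\
\eqref{f}&$\mathsf F$&$2-2k$&$2\ell+6$&$\mathsf C,\ \mathsf D,\ \mathsf K^-_{-5},\ \mathsf K^+_{13}$
\end{tabular}
\end{center}

\subsection{Products of sources are irreducible}\label{sources}

In the rows with more than one source, the products of the words are
\begin{equation}\label{prod}
\begin{aligned}
\mathsf E\,\mathsf K_9^+&=(\cdots y_{-4}y_{-2}y_0)(y_5y_7y_9\cdots),\\
\mathsf B\,\mathsf D'\,\mathsf K_1&=(\cdots y_{-7}y_{-5}y_{-3})\,y_0y_1\,(y_4y_6y_8\cdots)(y_7y_{13}\cdots)^2,\\
\mathsf B\,\mathsf C'\,\mathsf K_5&=(\cdots y_{-5}y_{-3}y_{-1})(y_4y_6y_8\cdots)(y_5y_{11}\cdots)^2,\\
\mathsf C\,\mathsf D\,\mathsf K^-_{-5}\,\mathsf K^+_{13}&=(\cdots y_{-5}y_{-3}y_{-1})\,y_4\,(y_9y_{11}y_{13}\cdots).
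\end{aligned}
\end{equation}
The exceptional indices of the factors form the sets $\{2,3\}$, $\{-1,2,3\}$, $\{1,2,3\}$ and $\{1,2,3,5,6,7\}$, respectively. None of them occurs in the corresponding product. So $\mathcal S$ is irreducible by Lemmas~\ref{regular} and~\ref{product}.

Likewise, for $\alpha=5$ or $\alpha=0$ we have $\mathsf E[\alpha,\beta]=\mathsf D'[\alpha,\beta]\,\mathsf K_5^+[\alpha,\beta]$, and the indices $-1,2,3$ do not occur. The tensor product of the two corresponding modules is therefore irreducible. This proves \eqref{e0} and \eqref{e1}.

\subsection{The module $\mathcal T\otimes\mathcal B$}

\begin{Proposition}\label{two}
Let $w$ be one of $\mathsf B,\dots,\mathsf F$, and let $y_\alpha$, $y_\beta$ be variables of $w$ with $\alpha<\beta$. The modules $\mathcal T$, $\mathcal L$, $\mathcal R$, $\mathcal B$ defined by \eqref{four} are real, and $\oo(V_\beta,\mathcal L)\le1$. The module $\mathcal T\otimes\mathcal B$ is irreducible, and $[\mathcal L][\mathcal R]-[\mathcal T][\mathcal B]$ is zero or the class of an irreducible module.
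\end{Proposition}

\begin{proof}
By Lemma~\ref{regular}, the variables of $w$ with index $\le\beta$ are regular for the highest monomials of $\mathcal T$ and $\mathcal R$. Those with index $<\beta$ are regular for the highest monomials of $\mathcal L$ and $\mathcal B$. So the four modules are real by Lemma~\ref{product}, and
\[
\oo(\mathcal L,\mathcal R)=\oo(\mathcal B,\mathcal T)=\oo(\mathcal B,\mathcal L)=\oo(V_\alpha,\mathcal B)=0.
\]
Deleting $y_\beta$ from a monomial raises the score of each nonempty ideal of $P_\beta$ by exactly one. Hence $\oo(V_\beta,\mathcal L)\le1$ and $\oo(V_\beta,\mathcal B)\le1$. By \eqref{sub},
\[
\oo(\mathcal R,\mathcal L)\le\oo(V_\beta,\mathcal L)+\oo(\mathcal B,\mathcal L)\le1.
\]

Next we show that $\oo(\mathcal R,\mathcal B)=0$. By \eqref{hex} and $R_{\mathcal B,\mathcal B}(1)=1$, the map $(z-1)R_{V_\beta\otimes\mathcal B,\mathcal B}(z)$ is regular at $z=1$ with value $f\otimes1$, where $f$ is the residue of $R_{V_\beta,\mathcal B}(z)$. The homomorphism $f$ kills the top vector of $V_\beta\otimes\mathcal B$, hence the submodule it generates. Since $\mathcal R$ is a quotient of that submodule, $R_{\mathcal R,\mathcal B}(z)$ has zero residue, as claimed. It follows that
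\[
\oo(\mathcal T,\mathcal B)\le\oo(V_\alpha,\mathcal B)+\oo(\mathcal R,\mathcal B)=0.
\]
Now apply Lemma~\ref{length} to the pairs $(\mathcal T,\mathcal B)$ and $(\mathcal R,\mathcal L)$, whose products have the same highest monomial.
\end{proof}

This completes the proof of Theorem~\ref{irr}.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Let $w$, $\alpha$, $\beta$ be as in Proposition~\ref{two}, with $\alpha\le-2$ if $w=\mathsf E$. Put
\[
S[\alpha,\beta]=\chi_q\big(w[\alpha,\beta)\big)\,\chi_q\big(w(\alpha,\beta]\big)-\chi_q\big(w[\alpha,\beta]\big)\,\chi_q\big(w(\alpha,\beta)\big).
\]
This is zero or the $q$-character of an irreducible module, and we know that $\mathcal S$ is irreducible. So it suffices to show that $S[\alpha,\beta]$ is nonzero and that its leading monomial is the highest monomial of $\mathcal S$.

\subsection{Adding one variable}

To each variable $y_\beta$ of $w$ we attach an earlier variable $y_{\beta'}$ of $w$ and an ideal $J\subset P_\beta$.

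\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|l|l}
&$\beta'$&$J$&$y_{\beta'}n_J$\\\hline
$\beta$ even, $y_{\beta-2}$ occurs in $w$&$\beta-2$&$0$&$y_{\beta-1}$\\
$\beta$ odd, $y_{\beta-6}$ occurs in $w$&$\beta-6$&$0$&$y_{\beta-5}y_{\beta-3}y_{\beta-1}$\\
$w=\mathsf B$ or $\mathsf D$, $\beta=4$&$-3$&$0,1$&$y_{-2}y_0$\\
$w=\mathsf C$, $\beta=9$&$-1$&$0,5,3,4$&$y_0y_8$\\
$w=\mathsf D$, $\beta=11$&$4$&$0,5$&$y_8y_{10}$\\
$w=\mathsf E$, $\beta=5$&$-2$&$0,5,3$&$y_0^{-1}y_1y_4$\\
$w=\mathsf E$, $\beta=7$&$0$&$0,5$&$y_4y_6$\\
$w=\mathsf F$, $\beta=8$&$0$&$0,1,6$&$y_4$
\end{tabular}
\end{center}

Let $m=w[\gamma,\beta)$ with $\gamma\le\beta'$, and let $j_0$ be the last listed element of $J$. In every row, $J=\{j:j\preceq j_0\}$, we have $d_{\beta-j_0}(m)=1$, and $d_{\beta-j}(m)=0$ unless $j\succeq j_0$. So $J$ has score $1$ and is the smallest ideal of positive score. By Proposition~\ref{two}, $L(m)$ is real and $\oo(V_\beta,L(m))\le1$. Also $\oo(L(m),V_\beta)=0$, since the variables of $m$ have indices less than $\beta$. Lemmas~\ref{pole} and~\ref{length} now give
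\begin{equation}\label{step}
\chi_q(m)\,\chi_q(y_\beta)=\chi_q(my_\beta)+\chi_q(mn_J),\qquad m=w[\gamma,\beta),\quad\gamma\le\beta'.
\end{equation}

\subsection{The leading monomial}

Put $\sigma_\beta=y_{\beta'}\,n_J\,w(\beta',\beta)^2$. The segment $w(\beta',\beta)$ equals $1$ unless $w=\mathsf E$ and $\beta$ is odd. In that case it is the variable of $\mathsf E$ immediately preceding $y_\beta$.

\begin{Lemma}\label{lead}
The polynomial $S[\alpha,\beta]$ is nonzero. Its leading monomial is $\sigma_\beta\sigma_{\beta'}\sigma_{\beta''}\cdots$, where the sequence $\beta,\beta',\beta'',\dots$ is continued until it reaches $\alpha$, and $\sigma_\alpha$ is not included.
\end{Lemma}

\begin{proof}
We use induction on $\beta$. Our assumption on $\alpha$ ensures that $\beta'\ge\alpha$. Put $m=w(\alpha,\beta)$, so that
\[
S[\alpha,\beta]=\chi_q(y_\alpha m)\,\chi_q(my_\beta)-\chi_q(y_\alpha my_\beta)\,\chi_q(m).
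\]

Suppose that $\beta'=\alpha$. Then either $m=1$, or $w=\mathsf E$, $\beta=5$ and $m=y_0$. In both cases $\chi_q(my_\beta)=\chi_q(m)\chi_q(y_\beta)$, in the second case by \eqref{e1}. Applying \eqref{step} to $y_\alpha m$, we get $S[\alpha,\beta]=\chi_q(m)\chi_q(y_\alpha mn_J)$. Its leading monomial is $\sigma_\beta$.

Suppose that $\beta'>\alpha$. Then \eqref{step} applies to both $m$ and $y_\alpha m$. The terms containing $\chi_q(y_\beta)$ cancel, and we are left with
\[
S[\alpha,\beta]=\chi_q(y_\alpha mn_J)\,\chi_q(m)-\chi_q(y_\alpha m)\,\chi_q(mn_J).
\]
Apply Lemma~\ref{leading} with $t=\beta'$ to the four factors. All variables of $y_{\beta'}n_J$ have indices greater than $\beta'$. Hence
\[
(mn_J)_{\le\beta'}=w(\alpha,\beta'),\qquad m_{\le\beta'}=w(\alpha,\beta'],\qquad (mn_J)_{>\beta'}\,m_{>\beta'}=\sigma_\beta.
\]
We obtain
\[
S[\alpha,\beta]=\sigma_\beta\,S[\alpha,\beta']+\big(\text{terms $n$ with $n_{>\beta'}<\sigma_\beta$}\big).
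\]
The polynomial $S[\alpha,\beta']$ involves only indices $\le\beta'$ and is nonzero by induction. So it determines the leading monomial as stated.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It remains to multiply the monomials $\sigma$. By the first two rows of the last table, steps inside an even progression contribute all odd variables in between. Steps inside an odd progression contribute all even variables in between and, for $w=\mathsf E$, the squares of the skipped variables. The other steps contribute as follows.
\begin{itemize}\itemsep=0pt
\item For $\mathsf B$, the step from $-3$ to $4$ gives $y_{-2}y_0$. The total is the segment of $\mathsf E\,\mathsf K_9^+$.
\item For $\mathsf C$, the step from $-1$ to $9$ gives $y_0y_8$. The total is the segment of $\mathsf F$.
\item For $\mathsf D$, the step from $4$ to $11$ gives $y_8y_{10}$, and the step from $-3$ to $4$, present when $\alpha<4$, gives $y_{-2}y_0$. The total is the segment of $\mathsf F$.
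\item For $\mathsf E$ with $\beta=6p-1$, the step from $-2$ to $5$ gives $y_0y_1y_4$. The total is the segment of $\mathsf B\,\mathsf D'\,\mathsf K_1$.
\item For $\mathsf E$ with $\beta=6p+1$, the step from $0$ to $7$ gives $y_4y_5^2y_6$. The total is the segment of $\mathsf B\,\mathsf C'\,\mathsf K_5$.
\item For $\mathsf F$, the step from $0$ to $8$ gives $y_4$. The total is the segment of $\mathsf C\,\mathsf D\,\mathsf K^-_{-5}\,\mathsf K^+_{13}$.
\end{itemize}
All segments here are taken over $(\alpha,\beta)$, and the products are displayed in \eqref{prod}. In every case the total is the highest monomial of $\mathcal S$. Hence $S[\alpha,\beta]=\chi_q(\mathcal S)$, which proves the three-term relations. The factorizations \eqref{e0} and \eqref{e1} were proved in Section~\ref{sources}. \qed

\end{document}
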